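\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}

\title[Local certification of unit-disk graphs]{Local certification of
unit-disk graphs: a short proof of a linear lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In local certification, each vertex of a graph receives a certificate,
and the vertices decide whether the graph has a given property by
looking only at their own certificates and those of their neighbors.
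Defrain, Esperet, Lagoutte, Morin and Raymond proved that for $n$-vertex
unit-disk graphs, certificates of $O(n\log n)$ bits are sufficient and
certificates of $\Omega(n^{1-\delta})$ bits are necessary, for every
$\delta>0$.

We give a short and elementary proof of this theorem, which also improves
the lower bound to $\Omega(n)$. We first simulate a solid coin by a
unit-disk graph of constant size. We then arrange coins in two strips
that interlock like a zipper, and show that if the zipper is closed at
its first tooth, then it is closed at every tooth.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{proof labeling scheme} allows the vertices of a network to check
that the network belongs to a given graph class. A prover hands a
certificate to each vertex, and each vertex accepts or rejects after
reading the certificates in its closed neighborhood. The number of bits
needed per vertex is the \emph{local complexity} of the class. These
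schemes were introduced by Korman, Kutten and Peleg~\cite{KKP10}; see
\cite{Feu21} for a survey.

Several classes with a geometric definition have local complexity
$O(\log n)$, among them planar graphs~\cite{planar}, interval graphs and
permutation graphs~\cite{JMRR23}. Defrain, Esperet, Lagoutte, Morin and
Raymond~\cite{DELMR} showed that others do not: they obtained linear lower
bounds for penny graphs, 1-planar graphs and unit-square graphs, among
other classes. Their main result is that the local complexity of unit-disk
graphs is $O(n\log n)$ and $\Omega(n^{1-\delta})$ for every $\delta>0$.
We know of no later improvement or other proof of this lower bound.

The difficulty is that a unit-disk embedding can always be deformed a
little, and small deformations add up along a large graph. The proof
in~\cite[Section~7]{DELMR} controls them globally. An isoperimetric
argument and a first recursive construction keep two vertices far apart.
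A second recursion makes one of logarithmically many paths almost
straight, and each of these paths is then turned into a narrow corridor.

\subsection*{Results}

We prove that the local complexity of unit-disk graphs is $\Omega(n)$ and
$O(n\log n)$ (Theorem~\ref{thm:main}). In the terminology
of~\cite{DELMR}, we show that the class is
$(3,1)$-disjointness-expressing (Theorem~\ref{thm:dex}), where
$(O(\log n),1-\delta)$ was known. The lower bound is proved from scratch.
The upper bound is not new; we include its short proof, which uses a
counting theorem of McDiarmid and M\"uller~\cite{MM14}.

\subsection*{Techniques}

As in~\cite{GS16,CPP20,DELMR}, we encode two sets $A$ and $B$ on the two
sides of a small cut, so that the graph is in the class exactly when the
sets are disjoint. Our construction differs from that of~\cite{DELMR} in
that deformations are corrected at every step, so only configurations of
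bounded size have to be analyzed. It has two ingredients.

The first is a \emph{coin}: take as many pairwise non-adjacent points as
possible in a disk of radius $r$, and tie each of them to the center by a
path of length at most $r$. Two coins with no edge between them cannot
overlap by more than $2$, or there would be room for one more point. For
a large constant $r$, we can therefore treat coins as solid pennies, up
to an arbitrarily small relative error.

The second is a \emph{zipper}, made of two strips of pennies joined by a
single edge. One strip has teeth, and the other has pockets. A tooth that
is roughly in its pocket is forced to be exactly in it, and this puts the
next tooth in the next pocket. By compactness, ``roughly in its pocket''
still passes from one tooth to the next when a small error is allowed.
The strips thus stay aligned, and an element of $A\cap B$ makes two
pennies collide. No planar embedding, recursive construction or
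asymptotic estimate is needed. On the other hand, we obtain no explicit
value for the constant in $\Omega(n)$.

Several of these ideas have precedents. Rigid strips of triangles carrying
optional pennies that may collide come from the lower bound for penny
graphs in~\cite[Section~5.1]{DELMR}. Bounding the number of independent
vertices that fit in a region is the principle of the cages of Breu and
Kirkpatrick~\cite{BK98}, and is also used in~\cite{DELMR}. Graphs that
imitate solid shapes were built by Bowen et al.~\cite{BDLRST15} for
contacts of disks, and by Bhore, L\"offler, Nickel and
N\"ollenburg~\cite{BLNN21} for unit-disk graphs. The rigidity of six
pennies around a seventh is exploited by Cleve~\cite{Cle20}. Finally,
deducing that a nearly touching configuration is locked from the rigidity
of an exactly touching one is an approach of Connelly, Demaine and
Rote~\cite{CDR02}. We use no result from these papers.

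\subsection*{Outline}

Section~\ref{sec:prel} contains the definitions and
Section~\ref{sec:upper} the upper bound. Coins and zippers are the
subjects of Sections~\ref{sec:coins} and~\ref{sec:zip}, and they are
combined in Section~\ref{sec:udg}. Section~\ref{sec:open} lists two open
problems.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple. We write $[N]=\{1,\ldots,N\}$, and $N[S]$
for the closed neighborhood of a set $S$ of vertices.

\subsection{Local certification}

A network is a connected graph whose $n$ vertices have distinct
identifiers in $\{1,\ldots,n^c\}$, for some fixed $c>1$. In a \emph{proof
labeling scheme} for a class $\mathcal{C}$, each vertex $v$ is given a
binary word, its \emph{certificate}, and accepts or rejects as a function
of its identifier and of the certificates in $N[v]$. We require that some
assignment of certificates makes all vertices accept if and only if the
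network is in $\mathcal{C}$. The \emph{complexity} of the scheme is the
certificate length needed for the networks of $\mathcal{C}$ with at most
$n$ vertices, and the \emph{local complexity} of $\mathcal{C}$ is the
least complexity of a scheme. Our lower bound remains valid if $v$ also
sees the subgraph induced by $N[v]$ and its identifiers, as in~\cite{GS16}.

Following~\cite{DELMR}, we call $\mathcal{C}$
\emph{$(s,\kappa)$-disjointness-expressing} if there is a constant
$\alpha$ with the following property. For each $N\ge1$ there are graphs
$L(X)$ and $R(X)$, for $X\subseteq[N]$, all containing a labelled set $S$
of vertices, such that for all $A,B\subseteq[N]$, in the graph $G$
obtained by gluing $L(A)$ and $R(B)$ along $S$:
\begin{enumerate}[(i)]
\item $G$ is connected and has at most $\alpha N^{1/\kappa}$ vertices;
\item $N[S]$ has at most $s$ vertices, and the subgraph it induces does
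  not depend on $A$ and $B$;
\item $G\in\mathcal{C}$ if and only if $A\cap B=\emptyset$.
\end{enumerate}
This property is preserved when $s$ increases or $\kappa>0$ decreases.

\subsection{Unit-disk graphs and packings}

The Euclidean norm is denoted by $\|\cdot\|$. A \emph{unit-disk embedding}
of a graph maps its vertices to points of the plane so that two vertices
are adjacent if and only if their images are at distance at most $1$. A
\emph{unit-disk graph} is a graph with such an embedding.

For $\eps\ge0$, an \emph{$\eps$-packing} of a graph $H$ is a map
$f\colon V(H)\to\mathbb{R}^2$ such that
\[
\|f(v)-f(w)\|\ge1\ \text{ for all } v\ne w,
\qquad
\|f(v)-f(w)\|\le1+\eps\ \text{ for all } vw\in E(H).
\]
A $0$-packing thus places non-overlapping pennies of diameter $1$ so that
adjacent pennies touch, while non-adjacent ones may touch or not. This is
known as a weak unit disk contact representation~\cite{Cle20}.

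\subsection{The triangular lattice}

Fix unit vectors $e_1,e_2$ at an angle of $\pi/3$. Throughout the paper,
$(x,y)$ denotes the point $xe_1+ye_2$. When $x$ and $y$ are integers, we
call this point the \emph{site} in \emph{column} $x$ and \emph{row} $y$.
The sites nearest to a site $p$ are the six sites $p+u$ with
\[
u\in U:=\{\pm(1,0),\ \pm(0,1),\ \pm(1,-1)\}.
\]
They are at distance $1$ from $p$, and we call them the sites
\emph{around} $p$. A \emph{lattice graph} is a graph in which each vertex
$v$ is given a site $\sigma(v)$, so that the sites of adjacent vertices are
at distance $1$. Two vertices are allowed to have the same site.

\begin{observation}\label{obs:geo}
Let $p$ be a site and let $q\ne p$ be a point of the plane.
\begin{enumerate}[\rm(a)]
\item If $\|q-p\|<\sqrt3$, then $q$ is at distance less than $1$ from one
  of the six sites around $p$.
\item If $\|q-p\|<1$, then $q$ is at distance less than $1$ from one of
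  the three sites $p+(0,1)$, $p+(-1,0)$ and $p+(1,-1)$.
\item Six points at distance $1$ from $p$ and at distance at least $1$
  from each other form a regular hexagon.
\end{enumerate}
\end{observation}

\begin{proof}
Let $t=\|q-p\|$. One of the listed sites $p'$ makes an angle
$\theta=\angle qpp'$ of at most $\pi/6$ in case (a), and at most $\pi/3$
in case (b). In both cases $0<t<2\cos\theta$, so
$\|q-p'\|^2=1+t(t-2\cos\theta)<1$. In (c), the six angles at $p$ between
consecutive points are at least $\pi/3$ and add up to $2\pi$.
\end{proof}

\section{The upper bound}\label{sec:upper}

McDiarmid and M\"uller~\cite{MM14} proved that the number of unit-disk
graphs with vertex set $[n]$ is $n^{2n}\cdot 2^{O(n)}$. As noticed
in~\cite{DELMR}, such a count gives a proof labeling scheme.

\begin{proposition}\label{pro:upper}
Unit-disk graphs have local complexity $O(n\log n)$.
\end{proposition}

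\begin{proof}
An $n$-vertex unit-disk graph with its identifiers is described by a word
$w$ of $O(n\log n)$ bits: write $n$, the sorted list of identifiers, and
the rank of the graph among the unit-disk graphs on $[n]$. The certificate
of a vertex $v$ consists of $w$ and the identifier of $v$. The vertex
checks that this identifier is its own, that its neighbors hold the same
$w$, and that $w$ describes a unit-disk graph $G'$ containing its
identifier, whose neighbors in $G'$ are exactly the identifiers held by
the neighbors of $v$. If all vertices accept, then by connectivity they
agree on $G'$, and the network is an induced subgraph of $G'$. It is
therefore a unit-disk graph.
\end{proof}

\section{Coins}\label{sec:coins}

In this section we turn a lattice graph $H$ into a graph $H^*$ whose
unit-disk embeddings yield almost exact packings of $H$.

Fix an integer $r\ge2$. Call a set of points \emph{scattered} if its
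pairwise distances are all greater than $1$. The scattered subsets of a
closed disk of radius $r$ have bounded size, by an area argument. Let $M$
be their maximum size, and let $I$ be a scattered set of $M$ points in the
closed disk of radius $r$ centered at the origin. The \emph{coin} is the
unit-disk graph defined by the point set
\[
D=\bigl\{\tfrac jr\,p \;:\; p\in I\cup rU,\ j\in\{0,1,\ldots,r\}\bigr\}.
\]
Its \emph{center} is the origin and its \emph{ports} are the six points
$ru$ with $u\in U$. The set $I$ is independent in the coin, and every
vertex is joined to the center by a path with at most $r$ edges.

The graph $H^*$ consists of disjoint copies of the coin, one for each
vertex of $H$, and of one further vertex for each edge of $H$, called its
\emph{link}. If $vw$ is an edge and $u=\sigma(w)-\sigma(v)$, then the link
of $vw$ has two neighbors: the port $ru$ of the coin of $v$, and the port
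$-ru$ of the coin of $w$.

\begin{lemma}\label{lem:yes}
If the vertices of $H$ have distinct sites, then $H^*$ is a unit-disk
graph.
\end{lemma}

\begin{proof}
Draw the coin of $v$ as $(2r+2)\sigma(v)+D$, and put the link of $vw$ at
the point $(r+1)(\sigma(v)+\sigma(w))$, midway between the two centers.
Distinct coins are at distance at least $2$, and distinct links at
distance at least $r+1$. The link of $vw$ is at distance exactly $r+1$
from the centers of the coins of $v$ and $w$, so in each of these coins
the only point within distance $1$ of it is the port facing it. It is at
distance at least $\sqrt3(r+1)$ from all other centers, hence at distance
more than $1$ from all other coins.
\end{proof}

\begin{lemma}\label{lem:no}
If $H^*$ is a unit-disk graph, then $H$ has a $\frac{2}{r-1}$-packing.
\end{lemma}

\begin{proof}
Fix a unit-disk embedding of $H^*$, and let $o_v$ be the image of the
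center of the coin of $v$. If $vw$ is an edge of $H$, the two centers are
joined by a path with at most $2r+2$ edges, so $\|o_v-o_w\|\le2r+2$. We
claim that $\|o_v-o_w\|\ge2r-2$ for all $v\ne w$. The map
$v\mapsto o_v/(2r-2)$ is then the required packing.

Suppose that $d=\|o_v-o_w\|<2r-2$. No edge joins the two coins, so $d>0$
and their two copies of $I$ are mapped to a scattered set of $2M$ points.
Each of these points is within distance $r$ of $o_v$ or $o_w$. The
perpendicular bisector of $o_vo_w$ bounds two closed half-planes, and one
of them contains at least $M$ of the points; say it is the half-plane
containing $o_v$. The points in this half-plane are at least as close to
$o_v$ as to $o_w$, so they lie in the disk of radius $r$ centered at
$o_v$. The point at distance $r$ from $o_v$ in the direction of $o_w$ also
lies in this disk, and its distance to the half-plane is $r-d/2>1$. The
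disk thus contains $M+1$ scattered points, contrary to the choice of $M$.
\end{proof}

\section{Zippers}\label{sec:zip}

\subsection{Definition}

Let $N\ge1$ and $A,B\subseteq[N]$. We divide the sites $(x,y)$ with
$1\le x\le5N+7$ and $-2\le y\le3$ into \emph{upper} sites ($+$),
\emph{lower} sites ($-$) and \emph{free} sites ($\circ$), as follows.
\[
\begin{array}{r|ccccc}
x \bmod 5 & 1&2&3&4&0\\ \hline
y=3  & +&+&+&+&+\\
y=2  & +&+&+&+&+\\
y=1  & +&+&+&+&-\\
y=0  & +&+&\circ&-&-\\
y=-1 & -&-&-&-&-\\
y=-2 & -&-&-&-&-
\end{array}
\]
For $i\in[N+1]$, let
\[
a_i=(5i,2),\qquad b_i=(5i,1),\qquad c_i=(5i,0),\qquad z_i=(5i-2,0).
\]
The \emph{upper half} has a vertex at each upper site, and at the free
site $z_i$ for each $i\in A$. The \emph{lower half} has a vertex at each
lower site, and at $z_i$ for each $i\in B$. Within each half, two vertices
are adjacent when their sites are at distance $1$. Both halves are
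connected. The \emph{zipper} $H(A,B)$ is the disjoint union of the two
halves together with the single edge $a_1b_1$.

We name vertices by their sites. The only sites that carry two vertices
are the $z_i$ with $i\in A\cap B$. One should think of the lower vertex
$b_i$ as a tooth, attached to $c_i$ and lying in a pocket of the upper
half whose deepest vertex is $a_i$.

For $i\in[N]$, the \emph{window} $W_i$ is the disjoint union of the
subgraphs of the two halves induced by the columns $5i-4,\ldots,5i+7$; see
Figure~\ref{fig:window}. A window is determined up to translation by which
halves have a vertex at $z_i$ and at $z_{i+1}$. So there are at most $16$
different windows, whatever $N$, $A$ and $B$ are.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x={(0.85cm,0cm)},y={(0.425cm,0.7361cm)},
  penny/.style={circle,draw,minimum size=0.85cm,inner sep=0pt,
                font=\footnotesize},
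  upp/.style={penny,fill=red!15},
  low/.style={penny,fill=blue!35},
  fre/.style={penny,dashed}]
\foreach \x in {-4,...,7}{
  \node[upp] at (\x,3) {};
  \node[low] at (\x,-1) {};
  \node[low] at (\x,-2) {};
  \node at (\x,-2.95) {\scriptsize $\x$};}
\foreach \x in {-4,-3,-2,-1,1,2,3,4,6,7}{
  \node[upp] at (\x,2) {};
  \node[upp] at (\x,1) {};}
\foreach \x in {-4,-3,1,2,6,7}{\node[upp] at (\x,0) {};}
\foreach \x in {-1,4}{\node[low] at (\x,0) {};}
\foreach \y in {-2,...,3}{\node at (-5,\y) {\scriptsize $\y$};}
\node[upp] at (0,2) {$a_i$};  \node[upp] at (5,2) {$a_{i+1}$};
\node[low] at (0,1) {$b_i$};  \node[low] at (5,1) {$b_{i+1}$};
\node[low] at (0,0) {$c_i$};  \node[low] at (5,0) {$c_{i+1}$};
\node[fre] at (-2,0) {$z_i$}; \node[fre] at (3,0) {$z_{i+1}$};
\end{tikzpicture}
\caption{The window $W_i$, translated so that $c_i=(0,0)$. Upper sites are
light red, lower sites are dark blue, and free sites are dashed. Touching
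pennies are adjacent when they belong to the same half.}
\label{fig:window}
\end{figure}

\subsection{Exact packings}

We first show that one tooth near its pocket determines the whole window.

\begin{lemma}\label{lem:exact}
Let $f$ be a $0$-packing of $W_i$ with $\|f(a_i)-f(b_i)\|\le\frac32$. Then
there is an isometry of the plane that sends $\sigma(v)$ to $f(v)$ for
every vertex $v$ of $W_i$.
\end{lemma}

\begin{proof}
Translate the window so that $c_i=(0,0)$, as in Figure~\ref{fig:window}.
Its columns are now $-4,\ldots,7$.

\smallskip
\noindent\emph{Step 1: each half is rigid, apart from the teeth.}
Every triangle is mapped to a unit equilateral triangle, so $f$ agrees on
it with some isometry. Suppose that an isometry agrees with $f$ on a
triangle $uvw$, and let $t\ne w$ be a common neighbor of $u$ and $v$. Only
two points are at distance $1$ from both $f(u)$ and $f(v)$, and one of them
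is taken by $w$. Hence the isometry also agrees with $f$ at $t$. We say that
$t$ is \emph{added along} the edge $uv$.

Rows $2$ and $3$ form a strip of triangles, so they can be built in this
way from one triangle. We then add the upper vertices of row $1$ and those
of row $0$, each row from right to left. The vertex $(x,y)$ is added along
the edge from $(x,y+1)$ to $(x-1,y+1)$ if the latter is an upper vertex of
the window, and along the edge from $(x,y+1)$ to $(x+1,y)$ otherwise.
Likewise, rows $-2$ and $-1$ form a strip of triangles, and each lower
vertex $(x,0)$ is added along the edge from $(x,-1)$ to $(x+1,-1)$.

So $f$ agrees with one isometry on the upper vertices, and with one
isometry $\psi$ on the lower vertices other than $b_i$ and $b_{i+1}$. Say
that $v$ is \emph{in place} if $f(v)=\sigma(v)$. After composing $f$ with
an isometry, we may assume that all upper vertices are in place. The image
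of a lower vertex is then at distance at least $1$ from every upper site
of the window. We have to show that all lower vertices are in place.

\smallskip
\noindent\emph{Step 2: $b_i$ and $c_i$ are in place.}
We have $1\le\|f(b_i)-a_i\|\le\frac32<\sqrt3$, and all sites around $a_i$
except $b_i$ are upper. By Observation~\ref{obs:geo}(a),
$\|f(b_i)-b_i\|<1$. The sites $(0,2)$, $(-1,1)$ and $(1,0)$ are upper, so
Observation~\ref{obs:geo}(b) with $p=b_i$ forces $f(b_i)=b_i$. Now
$f(c_i)$ is at distance $1$ from $b_i$, and all sites around $b_i$ except
$c_i$ are upper. By Observation~\ref{obs:geo}(c), $f(c_i)=c_i$.

\smallskip
\noindent\emph{Step 3: $\psi$ is the identity.}
Around $c_i$, the vertices $(1,0)$, $(0,1)$ and $(-1,1)$ are in place. The
vertices $(-1,0)$, $(0,-1)$ and $(1,-1)$ are adjacent to $c_i$, so by
Observation~\ref{obs:geo}(c), $\psi$ permutes these three sites. It fixes
$(0,-1)$, the only one at distance $1$ from the other two, and it fixes
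$(0,0)$. Hence $\psi$ is the identity or the reflection
$(x,y)\mapsto(-x,x+y)$ in column $0$. The reflection is impossible, as it
sends the lower vertex $(2,-1)$ to the upper site $(-2,1)$.

\smallskip
\noindent\emph{Step 4: $b_{i+1}$ is in place.}
The vertex $c_{i+1}=(5,0)$ is now in place, and so are the five vertices
$(4,1)$, $(4,0)$, $(5,-1)$, $(6,-1)$ and $(6,0)$ around it. Since $b_{i+1}$
is adjacent to $c_{i+1}$, Observation~\ref{obs:geo}(c) puts it at the sixth
site $(5,1)$.
\end{proof}

\subsection{Approximate packings}

In Lemma~\ref{lem:exact}, a distance of at most $\frac32$ at one tooth
becomes a distance of $1$ at the next. This margin absorbs a small error.

\begin{lemma}\label{lem:approx}
There is an absolute constant $\eps\in(0,\frac12]$ such that whenever $f$
is an $\eps$-packing of a window $W_i$ with
$\|f(a_i)-f(b_i)\|\le\frac32$, we have
\[
i\notin A\cap B\qquad\text{and}\qquad
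\|f(a_{i+1})-f(b_{i+1})\|\le\tfrac32 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $f_k$ with $\eps=1/k$ for every
$k\ge2$. As there are finitely many windows, we may pass to a subsequence
and regard all the $f_k$ as packings of one window $W_i$. Translate them so
that $f_k(a_i)$ is the origin. Both halves of the window are connected, and
$\|f_k(a_i)-f_k(b_i)\|\le\frac32$, so the $f_k$ are uniformly bounded. A
subsequence converges, and its limit $f$ is a $0$-packing with
$\|f(a_i)-f(b_i)\|\le\frac32$.

Apply Lemma~\ref{lem:exact} to $f$. Since $f$ is injective, no two vertices
of the window have the same site, so $i\notin A\cap B$. Moreover
$\|f(a_{i+1})-f(b_{i+1})\|=1$, so
$\|f_k(a_{i+1})-f_k(b_{i+1})\|\le\frac32$ for all large $k$ in the
subsequence. These $f_k$ are not counterexamples, a contradiction.
\end{proof}

\begin{corollary}\label{cor:zip}
With $\eps$ as in Lemma~\ref{lem:approx}, if $H(A,B)$ has an
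$\eps$-packing, then $A\cap B=\emptyset$.
\end{corollary}

\begin{proof}
Let $f$ be such a packing. As $a_1b_1$ is an edge,
$\|f(a_1)-f(b_1)\|\le1+\eps\le\frac32$. Apply Lemma~\ref{lem:approx} to the
restrictions of $f$ to $W_1,\ldots,W_N$ in turn.
\end{proof}

\section{Disjointness-expressivity of unit-disk graphs}\label{sec:udg}

It remains to build the zipper out of coins.

\begin{theorem}\label{thm:dex}
Unit-disk graphs form a $(3,1)$-disjointness-expressing class. In
particular, this class is $(O(\log n),1-\delta)$-disjointness-expressing
for all $0<\delta<1$.
\end{theorem}

\begin{proof}
Take $\eps$ from Lemma~\ref{lem:approx}, fix an integer $r\ge1+2/\eps$, and
let $G(A,B)=H(A,B)^*$. The zipper is connected and has $O(N)$ vertices and
edges, and the coin is connected and has constant size. So $G(A,B)$ is
connected and has at most $\alpha N$ vertices, for an absolute constant
$\alpha$.

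Let $t$ be the link of the edge $a_1b_1$, and let $S=\{t\}$. Let $L(A)$ be
the subgraph induced by $t$ and the coins and links of the upper half.
Define $R(B)$ in the same way from the lower half. These graphs depend
only on $A$ and on $B$ respectively, and gluing them along $S$ gives
$G(A,B)$. The set $N[S]$ always induces the same path on three vertices.

If $A\cap B=\emptyset$, then the vertices of $H(A,B)$ have distinct sites,
and $G(A,B)$ is a unit-disk graph by Lemma~\ref{lem:yes}. Conversely, if
$G(A,B)$ is a unit-disk graph, then $H(A,B)$ has an $\eps$-packing by
Lemma~\ref{lem:no}, and $A\cap B=\emptyset$ by Corollary~\ref{cor:zip}.
\end{proof}

The lower bound now follows from the usual cut-and-paste
argument~\cite{GS16,DELMR}, which we spell out.

\begin{theorem}\label{thm:main}
Unit-disk graphs have local complexity $\Omega(n)$ and $O(n\log n)$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{pro:upper}. For the lower bound,
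consider a scheme of complexity $p(n)$, let $n$ be large, and set
$N=\lfloor n/\alpha\rfloor$. Every $G(A,B)$ is an induced subgraph of
$G([N],[N])$. Number the vertices of the latter graph, and use these
numbers as identifiers in every $G(A,B)$. This is allowed, since $G(A,B)$
has at least $N$ vertices and $\alpha N\le N^c$.

For $A\subseteq[N]$, write $\overline A=[N]\setminus A$. Then
$G(A,\overline A)$ is a unit-disk graph with at most $n$
vertices,\footnote{One can also ask for exactly $n$ vertices. The graphs
$G(A,\overline A)$ all have the same order, because $z_i$ has degree $3$ in
either half. Pad all graphs with a path of the same length, attached to
the port $-re_1$ of the coin of $(1,3)$ and drawn in direction $-e_1$.}
so it has an accepted assignment $P_A$ of certificates of at most $p(n)$
bits. Suppose that $P_A$ and $P_{A'}$ agree on $N[S]$ for two distinct sets
$A$ and $A'$, with $A\not\subseteq A'$, say. In $G(A,\overline{A'})$, use
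$P_A$ on $L(A)$ and $P_{A'}$ on $R(\overline{A'})$. Each vertex of $L(A)$,
including $t$, has the same view as in $G(A,\overline A)$ under $P_A$. Each
other vertex has the same view as in $G(A',\overline{A'})$ under $P_{A'}$.
So all vertices accept. But $A\cap\overline{A'}\ne\emptyset$, so
$G(A,\overline{A'})$ is not a unit-disk graph, a contradiction.

The $2^N$ assignments $P_A$ therefore have distinct restrictions to the
three vertices of $N[S]$. Hence $2^N\le2^{3(p(n)+1)}$, and
$p(n)\ge N/3-1=\Omega(n)$.
\end{proof}

\section{Open problems}\label{sec:open}

A factor of $\log n$ still separates the bounds in Theorem~\ref{thm:main}.
Is the local complexity of unit-disk graphs $\Theta(n)$, $\Theta(n\log n)$,
or in between? Our graphs have bounded degree and carry a constant number
of bits per coin, so a better lower bound would need a denser encoding.

Triangle-free unit-disk graphs have local complexity $O(n)$~\cite{DELMR}.
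Our proof does not apply to them, since coins need not be triangle-free.
Does the coin have a triangle-free substitute?

\end{document}
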